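\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\kC}{\mathfrak C}
\newcommand{\kg}{\mathfrak g}
\newcommand{\ks}{\mathfrak s}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Proof of the Central Limit Theorem for Multi-Point Functions
of the 2D Discrete Gaussian Model at High Temperature}
\author{Claude}
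\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Park's asymptotic formula for the
moment generating function of a height difference in the two-dimensional
Discrete Gaussian model at high temperature. The proof is a renormalisation
group argument in which the only norm is a supremum over real fields, weighted
by the Dirichlet energy. The free field is decomposed so that this weight
survives each integration, and all smoothness comes from the Cameron--Martin
formula. The argument also covers multi-point functions and complex discs of
any prescribed radius.
\end{abstract}

\section{Introduction}

Let $\Lambda\ni0$ be a two-dimensional discrete torus and let
$\Delta f(x)=\sum_{x'\sim x}(f(x')-f(x))$. The Discrete Gaussian (DG) model at
temperature $\beta>0$ is the probability measure
\begin{equation}
 \mathbb P_{\beta,\Lambda}(\sigma)\propto
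 \exp\Big(-\frac1{2\beta}(\sigma,-\Delta\sigma)\Big),
 \qquad \sigma\in(2\pi\Z)^\Lambda,\quad\sigma_0=0 .
\end{equation}
Its expectation is written $\langle\cdot\rangle_{\beta,\Lambda}$.

Fr\"ohlich and Spencer \cite{FS} proved that the heights delocalise for large
$\beta$. Bauerschmidt, Park and Rodriguez \cite{BPR1,BPR2} identified the
scaling limit in this regime as a multiple of the Gaussian free field. Park
\cite{Park} built on their renormalisation group (RG) to obtain sharp
asymptotics for microscopic observables. More recently, Park and Wu \cite{PW}
extended the same framework to the line observable dual to the Villain
correlation. The preprint \cite{OAI} treats macroscopic scaling limits in the
whole rough phase, with an RG calculus of its own.

The purpose of this paper is to prove the main theorem of \cite{Park} directly.
No estimate from the papers above is used, and the bulk RG flow is constructed
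here as well.

\subsection{Results}

\subsubsection{Infinite volume function.}

We define $\langle\cdot\rangle_{\beta,\Z^2}$ as in \cite[Section~1.1]{Park}. It
is the weak limit of the law of $\nabla\sigma$ along tori increasing to $\Z^2$.
As recalled there, at high temperature this limit is the unique ergodic
gradient Gibbs measure of zero tilt \cite{Shef}, so the sequence of tori is
immaterial. Like \cite{Park}, we compute along a geometric sequence. Let
$\mathbb D_h=\{z\in\C:|z|<h\}$.

\begin{theorem}\label{thm:main}
For every $h>0$ there are $\beta_0,\alpha>0$ such that the following holds for
$\beta\ge\beta_0$. There is $s(\beta)=O(e^{-\beta/20})$ such that, for
$y\in\Z^2\setminus\{0\}$ and $z\in\mathbb D_h$,
\begin{equation}\label{eq:main}
 \log\big\langle e^{\beta^{-1/2}z(\sigma_0-\sigma_y)}\big\rangle_{\beta,\Z^2}
 =\frac{\log\norm y_2}{2\pi(1+s(\beta))}\,z^2+r_\beta(z,y),
\end{equation}
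where $r_\beta(\cdot,y)$ is analytic on $\mathbb D_h$ and bounded uniformly in
$y$. Moreover, there is an analytic function $r_\beta(\cdot,\infty)$ with
$\norm{r_\beta(\cdot,y)-r_\beta(\cdot,\infty)}_{L^\infty(\mathbb D_h)}
=O(\norm y_2^{-\alpha})$.
\end{theorem}

Theorem~1.1 of \cite{Park} is this statement for some $h>0$. Since
\eqref{eq:main} determines $s(\beta)$, it is the number called $s_0^c(\beta)$
there.

\subsubsection{Implications.}

Replacing $z$ by $z(\log\norm y_2)^{-1/2}$ shows that
$(\sigma_0-\sigma_y)/\sqrt{\beta\log\norm y_2}$ converges in law to a centred
Gaussian of variance $1/(\pi(1+s))$. Taking $z=i\eta$ with $\eta\in(-h,h)$ and
using the symmetry $\sigma\mapsto-\sigma$ gives
\[
 \big\langle\cos\big(\beta^{-1/2}\eta(\sigma_0-\sigma_y)\big)\big\rangle_{\beta,\Z^2}
 =e^{r_\beta(i\eta,\infty)}\,\norm y_2^{-\eta^2/(2\pi(1+s))}
 \big(1+O(\norm y_2^{-\alpha})\big).
\]

\subsubsection{Multi-point functions.}

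Let $\cF_R$ be the set of $f:\Z^2\to\C$ with $|\supp f|\le R$ and
$\norm f_1<R$. A function on $\cF_R$ is called analytic if it is analytic in
the values of $f$ on each fixed set of at most $R$ sites.

\begin{theorem}\label{thm:multi}
For every $R\ge2$ there are $\beta_0,\alpha,C_*>0$ such that the following
holds for $\beta\ge\beta_0$. There are $s=O(e^{-\beta/20})$ and a translation
invariant analytic function $H:\cF_R\to\C$, with $H(0)=0$ and
$|H|\le C_*e^{-\beta/20}$, such that
\begin{equation}\label{eq:multi}
 \big\langle e^{\beta^{-1/2}(f,\sigma)}\big\rangle_{\beta,\Z^2}
 =\exp\Big(\frac{(f,(-\Delta)^{-1}f)}{2(1+s)}+H(f)\Big)
 \qquad\text{if }\sum_xf(x)=0 .
\end{equation}
If $f'+f''\in\cF_R$ and the supports of $f'$ and $f''$ are at distance
$d\ge1$, then
\begin{equation}\label{eq:cluster}
 |H(f'+f'')-H(f')-H(f'')|\le C_*e^{-\beta/20}d^{-\alpha}.
\end{equation}
\end{theorem}

\subsection{Remarks}

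We treat the nearest-neighbour model only and do not optimise $\alpha$ or
$\beta_0$. The proof uses that the spacing of the rescaled heights is small.
It therefore does not give the near-critical estimates of \cite{BPR1}, nor the
extension to the sine-Gordon model for all $\beta>8\pi$ noted in \cite{Park}.

\subsection{Renormalisation group method}

\subsubsection{Earlier work.}

Expansions in polymers, reblocking, the distinction between small and large
sets, and large field regulators come from Brydges and Yau \cite{BY} and
Brydges \cite{Bry}. They were adapted to periodic interactions by Dimock and
Hurd \cite{DH} and Falco \cite{Fal}. Finite range decompositions obtained by
averaging are due to \cite{BGM,BT}, and those using polynomials in the
Laplacian to \cite{Bau}. Smoothing the integer constraint with white noise is
taken from \cite{BPR1}. Tilting scale by scale, and using translation
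invariance to remove the dependence on the grid, are taken from \cite{Park}.

The closest precedents for our regulator are those of Shen \cite{Shen} and of
\cite{ABKM}, which are built from exact Gaussian integrals. Shen also rescales
the field so that the RG map does not depend on the stiffness, as we do. Tuning
a parameter by nested intervals goes back to Bleher and Sinai \cite{BS}.

\subsubsection{What is different here.}

In \cite{BPR1,Park}, activities are measured through all their derivatives.
The regulator has boundary and second-derivative terms and is controlled by a
further decomposition into subscales. Coupling constants are separated from a
remainder by localisation operators and tuned by a stable manifold theorem.
Three observations replace these constructions.

\begin{enumerate}
\item A free field $\varphi$ has the law of $S^2\varphi+\zeta$, where $S$ is a
finite range low-pass filter and $\zeta$ has finite range of dependence. If
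activities are written as functions of $\psi=S\varphi$, the weight
$\exp(\frac18\norm{\nabla\psi}^2)$ is reproduced with no loss in the exponent.
The reason is the inequality $x+\frac12(1-x^2)\le1$ (Lemma~\ref{lem:reg}).

\item The field $\zeta$ is non-degenerate at all frequencies, so one
integration turns a merely measurable activity into an entire function
(Lemma~\ref{lem:CM}). The norm thus needs no derivatives. Charged terms are
negligible because a Lipschitz function with a small period is almost constant.

\item Only constants have to be extracted. The marginal term
$|\nabla\varphi|^2$ stays inside the activity and is monitored by one linear
functional (Lemma~\ref{lem:bulk}). The intermediate value theorem then tunes it.
\end{enumerate}

The observable, real or complex, is handled by the same map and the same norm.

\subsection{Notations}

\subsubsection{Derivatives.}

The pairing $(f,g)=\sum_xf(x)g(x)$ is bilinear, and $\nabla$ is the forward
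lattice gradient. We write $\norm{\nabla\psi}_D^2$ for the sum of
$(\psi_x-\psi_{x'})^2$ over the edges with both ends in $D$. Distances are in
$\ell^\infty$. An operator has range $r$ if its kernel vanishes at distances
greater than $r$. The symbol of $-\Delta$ is
$\lambda(k)=4-2\cos k_1-2\cos k_2\in[0,8]$. We identify a function of $-\Delta$
with the corresponding function of $\lambda$.

\subsubsection{Polymers.}

Let $L\ge1000$ be odd, let $\ell_j=9L^j$, and let $\Lambda_N$ be the torus of
side $\ell_{N+1}$. We work on $\Z^2$, or on $\Lambda_N$ at scales $j\le N$. The
\emph{$j$-blocks} are the squares of side $\ell_j$ centred on $\ell_j\Z^2$. A
\emph{$j$-polymer} $X$ is a finite union of $j$-blocks, and $|X|_j$ is their
number. Blocks sharing a side or a corner are adjacent, so distinct connected
components are at distance greater than $\ell_j$.

The closure $\overline X$ is the smallest $(j+1)$-polymer containing $X$. For a
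$j$-polymer $X$, the set $X^+$ consists of the sites within distance $3L^j$ of
$X$. Thus $\overline X{}^+$ is formed with the distance $3L^{j+1}$. A non-empty
connected $j$-polymer $Y$ is \emph{small} if $|Y|_j\le16$, and \emph{large}
otherwise.

\begin{lemma}\label{lem:geom}
At most $64^n$ connected $j$-polymers with $n$ blocks contain a given block. If
$Y$ is large, then $|\overline Y|_{j+1}\le\frac12|Y|_j$.
\end{lemma}

\begin{proof}
Going round a spanning tree gives a walk through all $n$ blocks with fewer than
$2n$ visits, and each step has $8$ choices. Any $L$ consecutive visits meet at
most four $(j+1)$-blocks. Hence $|\overline Y|_{j+1}\le4+8n/L\le n/2$ when
$n>16$.
\end{proof}

\subsubsection{Gaussian integrals.}

For a centred Gaussian field $\zeta$ with covariance $\Gamma$ and a complex
$g\in\ell^2$, the tilted expectation is
\[
 \E^g_\Gamma[F]=\E\big[e^{(g,\zeta)-\frac12(g,\Gamma g)}F(\zeta)\big].
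\]
If $F$ is square integrable, this is entire in $g$, and Cauchy--Schwarz gives
\begin{equation}\label{eq:CS}
 |\E^g_\Gamma[F]|\le e^{\frac12(\bar g,\Gamma g)}\,\E[|F|^2]^{1/2}.
\end{equation}
For real $g$, the Cameron--Martin formula says
$\E^g_\Gamma[F]=\E[F(\zeta+\Gamma g)]$. Suppose that $\Gamma$ has range $r$.
The next two facts are clear for real $g$, and follow for complex $g$ by
analytic continuation.
\begin{itemize}
\item[(T1)] If $F$ depends only on $\zeta|_D$, then $\E^g_\Gamma[F]$ depends
only on the values of $g$ within distance $r$ of $D$.
\item[(T2)] $\E^g_\Gamma$ factorises over functions of sets that are more than
$r$ apart.
\end{itemize}

On a torus, let $\kC$ be the inverse of $-\Delta$ on mean-zero functions,
extended by zero on constants. Call $F$ \emph{$\omega$-periodic} if
$F(\varphi+\omega)=F(\varphi)$, where $\omega$ is added at every site. For such
$F$ we write
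\[
 \bE^g[F]=\frac1\omega\int_0^\omega\E^g_{\kC}[F(\cdot+\theta)]\,d\theta,
 \qquad \bE=\bE^0 .
\]
So $\bE$ is the free field with uniformly distributed zero mode.

\section{Two-point function as a tilted expectation}

\subsection{Finite range decomposition}

Write $\lambda=8\sin^2(\tau/2)$ with $\tau\in[0,\pi]$. For odd $m$, the
normalised Dirichlet kernel
\[
 D_m=\frac{\sin(m\tau/2)}{m\sin(\tau/2)}=\frac1m\sum_{|n|<m/2}\cos(n\tau)
\]
is a polynomial of degree $(m-1)/2$ in $\cos\tau=1-\lambda/4$. It equals $1$ at
$\lambda=0$. Define
\begin{equation}
 S_j=(D_{L^j})^4,\qquad T_0=1-\frac\lambda8,\qquad T_j=S_j^2\ \ (j\ge1),
 \qquad\Gamma_j=\frac{1-T_j^2}{\lambda}.
\end{equation}
All of these are polynomials in $-\Delta$. We have $S_0=1$ and
$\Gamma_0=\frac14-\frac\lambda{64}\ge\frac18$. The operator $S_j$ has range
$2L^j-2$ and fixes affine functions, and $\Gamma_j$ has range $8L^j$.

\begin{lemma}\label{lem:frd}
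With absolute constants, $0\le S_j\le\min\{1,C(L^{2j}\lambda)^{-2}\}$, and
\begin{gather}
 \norm{S_j\delta_0}_2\le CL^{-j},\qquad
 \norm{\nabla S_j\delta_0}_2\le CL^{-2j},\label{eq:S}\\
 c\,(\lambda+L^{-2j})^{-1}\le\Gamma_j\le C(\lambda+L^{-2j})^{-1}
 \qquad(j\ge1).\label{eq:Gamma}
\end{gather}
\end{lemma}

\begin{proof}
The first bound holds because $D_m^2\le\min\{1,8/(m^2\lambda)\}$. It gives
\eqref{eq:S} by Plancherel, since $\lambda(k)\asymp|k|^2$. (The kernels on
$\Lambda_N$ are those on $\Z^2$.) Let $m\ge3$. If $m\tau\le2\pi$, then
$D_m\ge0$, and the cosine sum shows $1-D_m\asymp m^2\tau^2$. If $m\tau>2\pi$,
then $|D_m|\le\pi/(m\tau)\le\frac12$. Hence
$1-D_m^{16}\asymp\min\{1,m^2\lambda\}$, which is \eqref{eq:Gamma}.
\end{proof}

Abbreviate $\E^g_j=\E^g_{\Gamma_j}$. On mean-zero functions,
$\kC=T_j\kC T_j+\Gamma_j$. Also, $T_j$ fixes constants, and a uniform zero mode
absorbs any added constant. So for periodic $F$ with $\bE|F|^2<\infty$,
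\begin{equation}\label{eq:split}
 \bE^g[F(\varphi)]=\bE^{T_jg}\,\E^g_j[F(T_j\varphi+\zeta)],
\end{equation}
first for real $g$ and then for complex $g$ by analytic continuation.

\subsection{Regularisation of the model}

Let $|t|\le\frac14$ be a parameter, to be tuned later, and set
\[
 \omega=\frac{2\pi}{\sqrt{\beta(1-t)}},\qquad
 \Theta(a)=\sum_{q\in\Z}e^{-\beta q^2/16+iq\sqrt\beta\,a},\qquad
 f_0=\sqrt{1-t}\;T_0f,\qquad f_j=T_jf_{j-1}.
\]
Let $\xi$ be a centred Gaussian field with covariance $\Gamma_0-\frac18$, which
has range $1$. Define
\begin{equation}\label{eq:w}
 w_x=\exp\Big(\frac t4\sum_{x'\sim x}(\varphi_x-\varphi_{x'})^2\Big)\,
 \Theta\big((\sqrt{1-t}\,T_0\varphi+\xi+\Gamma_0f)_x\big).
\end{equation}
On $\Lambda_N$, the function $Z_0^f(\varphi)=\E^{}_{\Gamma_0-1/8}\prod_xw_x$ is
$\omega$-periodic. For any $f$, of mean zero or not, put
\begin{equation}\label{eq:FN}
 F_N(f)=\bE^{f_0}[Z_0^f]\big/\bE[Z_0^0].
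\end{equation}

\begin{lemma}\label{lem:reform}
If $f:\Lambda_N\to\C$ and $\sum_xf(x)=0$, then
\[
 \big\langle e^{\beta^{-1/2}(f,\sigma)}\big\rangle_{\beta,\Lambda_N}
 =\exp\Big(\frac{1-t}2(f,\kC f)+\frac t2(f,\Gamma_0f)\Big)F_N(f).
\]
\end{lemma}

\begin{proof}
Both sides are entire in $f$, so let $f$ be real. Below, $\propto$ hides
factors independent of $f$ and $v$. Put $\omega_0=2\pi/\sqrt\beta$. Completing
the square shows that the left side is
$e^{\frac12(f,\kC f)}\mathcal Z(\kC f)/\mathcal Z(0)$, where
\[
 \mathcal Z(v)=\sum_{\phi\in(\omega_0\Z)^{\Lambda_N},\ \phi_0=0}
 e^{-\frac12\norm{\nabla(\phi-v)}^2}.
\]
Let $\varphi^\circ$ have covariance $\kC$, and let $\theta$ be distributed
according to Lebesgue measure on $\R$. Up to a constant,
$e^{-\frac12\norm{\nabla\phi}^2}$ is the density of $\varphi^\circ+\theta$.
Hence it is also the density of $T_0\varphi^\circ+\theta+\xi+\xi'$, where
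$\xi'$ is an independent white noise of variance $\frac18$. That is,
\[
 e^{-\frac12\norm{\nabla(\phi-v)}^2}\propto\int_\R d\theta\;
 \E\prod_xe^{-4(\phi_x-\theta-(T_0\varphi^\circ+\xi+v)_x)^2}.
\]
Now sum over $\phi$, and exchange the constraint $\phi_0=0$ for the constraint
$\theta\in[0,\omega_0)$. Poisson summation gives
$\sum_{n\in\Z}e^{-4(a-\omega_0n)^2}\propto\Theta(a)$, so
$\mathcal Z(v)\propto\bE\,\E\prod_x\Theta((T_0\varphi+\xi+v)_x)$.

Take $v=\kC f=T_0\kC T_0f+\Gamma_0f$ and shift $\varphi$ by $\kC T_0f$. This
gives
\[
 \mathcal Z(\kC f)\propto e^{-\frac12(T_0f,\kC T_0f)}\,
 \bE\Big[e^{(T_0f,\varphi)}\,\E\prod_x
 \Theta\big((T_0\varphi+\xi+\Gamma_0f)_x\big)\Big].
\]
Substituting $\sqrt{1-t}\,\varphi$ for $\varphi$ produces the factor
$e^{\frac t2\norm{\nabla\varphi}^2}$ and changes the period to $\omega$. Thus
$\mathcal Z(\kC f)\propto e^{-\frac t2(T_0f,\kC T_0f)}\bE^{f_0}[Z_0^f]$.
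Finally, $(T_0f,\kC T_0f)=(f,\kC f)-(f,\Gamma_0f)$.
\end{proof}

\subsection{Choice of parameters}

From now on $R$ is fixed and $f\in\cF_R$. On $\Lambda_N$ we always assume
$\supp f\subset[-\ell_N,\ell_N]^2$. We choose $L$ large depending on $R$, then
$A\geq1$ large depending on $L$ (Proposition~\ref{prop:nonlin}), and finally
$\beta_0$ large. In particular $\omega$ is as small as we like in terms of $L$.
Constants $C$ depend only on $R$, while constants $C_L$ may also depend on $L$
and $A$. We put
\[
 \epsilon=e^{-\beta/20},\qquad\epsilon_j=2^{-j}\epsilon .
\]

The map $f\mapsto f_j$ has range $5L^j$, and $|\hat f_j|\le CS_j$. By
Lemma~\ref{lem:frd}, $\int S_j\,dk\le CL^{-2j}$ and
$\int\lambda^{-1/2}S_j\,dk\le CL^{-j}$. Together with
$\Gamma_{j+1}\le\min\{CL^{2j+2},\lambda^{-1}\}$, this gives
\begin{equation}\label{eq:f}
 \norm{f_j}_2\le CL^{-j},\qquad
 (\bar f_j,\Gamma_{j+1}f_j)+\norm{\Gamma_{j+1}f_j}_\infty\le CL^2,\qquad
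 \norm{\nabla\Gamma_{j+1}f_j}_\infty\le CL^{-j}.
\end{equation}
The same bounds hold on $\Lambda_N$ at the scales we use, because the supports
do not wrap around the torus.

\section{Overview of the proof}

Sections~\ref{sec:norms}--\ref{sec:flow} prove the following statement.

\begin{proposition}\label{prop:key}
For $\beta\ge\beta_0$ there are $t\in[-2\epsilon,2\epsilon]$ and analytic
functions $\kg_j:\cF_R\to\C$, $j\ge0$, with $\kg_j(0)=0$, such that
\begin{itemize}
\item[(i)] $|\kg_j(f)|\le C_L\epsilon_j$;
\item[(ii)] $\kg_j(f'+f'')=\kg_j(f')+\kg_j(f'')$ if $f'+f''\in\cF_R$ and the
two supports are more than $3\ell_{j+1}$ apart;
\item[(iii)] $F_N(f)=\exp\big(\sum_{j<N}\kg_j(f)\big)(1+\psi_N(f))$ with
$|\psi_N(f)|\le C_L\epsilon_N$.
\end{itemize}
\end{proposition}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Define $s$ by $1-t=(1+s)^{-1}$, and let
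\[
 H(f)=\frac t2(f,\Gamma_0f)+\sum_{j\ge0}\kg_j(f).
\]
By (i), $H$ is analytic and $|H|\le C_L\epsilon$. The ratio $F_N$ is
translation invariant by its definition, hence so is its limit
$\exp\sum_j\kg_j$. Since $|\sum_j\kg_j|<1$, the function $H$ is translation
invariant.

The operator $\Gamma_0$ has range $1$. So for $d\ge2$, (ii) shows that only the
scales with $3\ell_{j+1}\ge d$ contribute to \eqref{eq:cluster}. By (i), this
proves \eqref{eq:cluster} with $\alpha=\log2/\log L$. For $d=1$ it follows from
the bound on $H$.

Let $\sum_xf(x)=0$. Then $(f,\kC f)$ is a Riemann sum for the bounded function
$\hat f(k)\hat f(-k)/\lambda(k)$, and it converges to $(f,(-\Delta)^{-1}f)$. By
Lemma~\ref{lem:reform} and (iii),
$\langle e^{\beta^{-1/2}(f,\sigma)}\rangle_{\beta,\Lambda_N}$ converges to the
right side of \eqref{eq:multi}. The same applies to
$(1+\delta)\operatorname{Re}f$, which lies in $\cF_R$ for small $\delta>0$. So
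the observables are uniformly integrable, and the limit is the expectation
under $\langle\cdot\rangle_{\beta,\Z^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $R=2h+2$ and $f=z(\delta_0-\delta_y)$. Then
$\frac12(f,(-\Delta)^{-1}f)=z^2\mathfrak a(y)$, where
\[
 \mathfrak a(y)=\int_{[-\pi,\pi]^2}\frac{1-\cos(k\cdot y)}{\lambda(k)}
 \frac{dk}{(2\pi)^2}=\frac{\log\norm y_2}{2\pi}+c_0+O(\norm y_2^{-2}).
\]
This is the classical expansion of the potential kernel
\cite[Theorem~4.4.4]{LL}. Hence \eqref{eq:main} holds with
\[
 r_\beta(z,y)=\frac{z^2}{1+s}\Big(\mathfrak a(y)-\frac{\log\norm y_2}{2\pi}\Big)
 +H(z\delta_0-z\delta_y).
\]
By \eqref{eq:cluster} and translation invariance, this is within
$O(\norm y_2^{-\alpha})$ of
$r_\beta(z,\infty)=c_0z^2/(1+s)+H(z\delta_0)+H(-z\delta_0)$, uniformly on
$\mathbb D_h$.
\end{proof}

\section{Polymer activities and norms}\label{sec:norms}

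\subsection{Norms}

\begin{definition}
A \emph{$j$-activity} $K$ assigns to each non-empty connected $j$-polymer $X$ a
measurable, complex-valued, $\omega$-periodic function $K(X,\psi)$ of the real
field $\psi|_{X^+}$. It is extended to all polymers by taking the product over
components, with $K(\emptyset)=1$. We set
\[
 G_j(X,\psi)=e^{\frac18\norm{\nabla\psi}^2_{X^+}},\qquad
 \norm{K(X)}=\sup_\psi\frac{|K(X,\psi)|}{G_j(X,\psi)},\qquad
 \norm K_j=\sup_{X}A^{|X|_j-1}\norm{K(X)},
\]
where the last supremum is over non-empty connected $X$. Linear operations on
activities refer to their values on these polymers.
\end{definition}

The field at scale $j$ will be $S_j\varphi$. By \eqref{eq:split}, it is
expressed through the field $\psi$ at scale $j+1$ as
\begin{equation}
 \Psi=S_j(S_{j+1}\psi+\zeta),\qquad\zeta\text{ of covariance }\Gamma_{j+1}.
\end{equation}

\subsection{Key inequality}

\begin{lemma}\label{lem:reg}
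For every $j$-polymer $X$ and every real $\psi$,
\[
 \E_{j+1}\big[G_j(X,\Psi)^2\big]\le C^{|X|_j}\,G_{j+1}(\overline X,\psi)^2 .
\]
\end{lemma}

\begin{proof}
Let functions of $\Delta$ act separately on horizontal and on vertical edges,
so that they commute with $\nabla$. Let $\Pi$ be the restriction to the edges
of $X^+$, and put $V=\Pi S_jS_{j+1}$. Let $\eta$ equal $\nabla\psi$ on the
edges of $\overline X{}^+$ and vanish elsewhere. Since $5L^j+2L^{j+1}\le
3L^{j+1}$, the Gaussian vector $\Pi\nabla\Psi$ has mean $V\eta$.

In Fourier space, $\nabla\Gamma_{j+1}\nabla^*\le\lambda\Gamma_{j+1}
=1-S_{j+1}^4$. So the covariance $\Sigma$ of $\Pi\nabla\Psi$ satisfies
\[
 0\le\Sigma\le\Pi S_j(1-S_{j+1}^4)S_j\Pi^*\le\Pi S_j^2\Pi^*\le1 .
\]
The inequality $x+\frac12(1-x^2)\le1$, with $x=S_{j+1}^2$, now gives
\[
 VV^*+\tfrac12\Sigma\le
 \Pi S_j\big(S_{j+1}^2+\tfrac12(1-S_{j+1}^4)\big)S_j\Pi^*\le1 .
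\]
Equivalently, $(1-\frac12\Sigma)^{-1/2}V$ is a contraction. Therefore
\[
 \E_{j+1}e^{\frac14\norm{\Pi\nabla\Psi}_2^2}
 =\det(1-\tfrac12\Sigma)^{-1/2}\,
 e^{\frac14(V\eta,(1-\frac12\Sigma)^{-1}V\eta)}
 \le e^{\frac12\tr\Sigma}\,e^{\frac14\norm\eta_2^2}.
\]
There are at most $CL^{2j}|X|_j$ edges in $X^+$. So
$\tr\Sigma\le CL^{2j}|X|_j\norm{S_j\delta_0}_2^2\le C|X|_j$ by \eqref{eq:S}.
\end{proof}

The sets $Y^+$ are disjoint as $Y$ runs over the components of $X$. Hence
$\prod_YG_j(Y,\cdot)\le G_j(X,\cdot)$, and \eqref{eq:CS} gives
\begin{equation}\label{eq:EK}
 \big|\E^g_{j+1}[K(X,\Psi)]\big|\le e^{\frac12(\bar g,\Gamma_{j+1}g)}\,
 G_{j+1}(\overline X,\psi)\prod_{Y}C^{|Y|_j}\norm{K(Y)} .
\end{equation}

\subsection{Analyticity and neutralisation}

Let $Y$ be a small $j$-polymer. Let $Q_Y$ be the smallest rectangle containing
all sites within distance $\ell_j$ of $Y$, and define the seminorm
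$|u|_Y=\ell_j\max_{Q_Y}|\nabla u|$. For $\norm{K(Y)}<\infty$, put
\[
 \Phi_Y(u)=\E_{j+1}\big[K(Y,S_j(u+\zeta))\big],\qquad
 \hat\Phi_Y(u)=\frac1\omega\int_0^\omega\Phi_Y(u+\theta)\,d\theta .
\]

\begin{lemma}\label{lem:CM}
$\Phi_Y$ extends to an entire function of $u|_{Q_Y}$. The function
$\hat\Phi_Y$ is unchanged when a complex constant is added to $u$. For complex
fields and $0\le n\le3$,
\begin{align}
 |D^n\hat\Phi_Y(u)[u_1,\dots,u_n]|&\le C\norm{K(Y)}\,e^{C|u|_Y^2}
 \prod_{i=1}^n|u_i|_Y,\label{eq:neutral}\\
 |\Phi_Y(u)-\hat\Phi_Y(u)|&\le C\omega\norm{K(Y)}\,
 e^{C|u|_Y^2+C\norm{\operatorname{Im}u}_\infty^2}.\label{eq:charged}
\end{align}
\end{lemma}

\begin{proof}
Take a cutoff $0\le\chi\le1$ with $|\nabla\chi|\le CL^{-j}$, equal to $1$
within distance $5L^j$ of $Y$ and to $0$ beyond distance $8L^j$. Only the
values of $u$ on $\{\chi=1\}$ enter $\Phi_Y$. So for real $u$ and a real
constant $\theta$, the Cameron--Martin formula gives
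\begin{equation}\label{eq:CM}
 \Phi_Y(\theta+u)=\E_{j+1}^{g}\big[K(Y,\theta+S_j\zeta)\big],\qquad
 g=\Gamma_{j+1}^{-1}(\chi u).
\end{equation}
The right side is entire in $u$. This gives the extension, and \eqref{eq:CM}
remains true for complex $u$. By \eqref{eq:Gamma},
\[
 (\bar g,\Gamma_{j+1}g)\le C\norm{\nabla(\chi u)}_2^2+CL^{-2j}\norm{\chi u}_2^2
 \le C|u|_Y^2+C\max_{Q_Y}|u|^2 .
\]
Fix $x_0\in Y$. Apply \eqref{eq:CM} with $\theta=\operatorname{Re}u(x_0)$ and
with $u-\theta$ in place of $u$, and then use \eqref{eq:EK} with the constant
field $\psi=\theta$. Since $|u-u(x_0)|\le C|u|_Y$ on $Q_Y$, we obtain
\begin{equation}\label{eq:Phi}
 |\Phi_Y(u)|\le C\norm{K(Y)}\,e^{C|u|_Y^2+C|\operatorname{Im}u(x_0)|^2}.
\end{equation}
By Cauchy's estimate, $\partial_\theta\Phi_Y(u+\theta)$ obeys a bound of the
same form for real $\theta$. Integrating it over a length at most $\omega$
gives \eqref{eq:charged}.

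By periodicity, the entire function $\theta\mapsto\hat\Phi_Y(u+\theta)$ is
constant on $\R$, and hence on $\C$. We may thus assume $u(x_0)=0$, and
\eqref{eq:Phi} gives \eqref{eq:neutral} for $n=0$. Cauchy's estimate gives the
cases $n\ge1$.
\end{proof}

\section{Renormalisation group map}\label{sec:map}

\subsection{RG map}

Let $K$ be a $j$-activity of finite norm. For small $Y$ put
$c_Y=\E^{f_j}_{j+1}[K(Y,S_j\zeta)]$. For a $(j+1)$-polymer $U$ define
\begin{equation}\label{eq:map}
 K_+(U,\psi)=\sum_{(X,\cY)}\E^{f_j}_{j+1}[K(X,\Psi)]\prod_{Y\in\cY}(-c_Y).
\end{equation}
The sum is over $j$-polymers $X$ and sets $\cY$ of small $j$-polymers, either
of which may be empty, such that $X\cup\bigcup\cY$ has closure $U$.

\begin{lemma}\label{lem:alg}
$K_+$ is a $(j+1)$-activity, and \eqref{eq:map} factorises over the components
of $U$. On a torus,
\begin{equation}\label{eq:alg}
 \sum_UK_+(U,\psi)=\prod_{Y\text{ small}}(1-c_Y)\;
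 \E^{f_j}_{j+1}\Big[\sum_XK(X,\Psi)\Big].
\end{equation}
\end{lemma}

\begin{proof}
The function $K(X,\Psi)$ is $\omega$-periodic in $\psi$. It depends on $\psi$
only in $\overline X{}^+$, and on $\zeta$ only within distance $5L^j$ of $X$.
Each pair $(X,\cY)$ splits uniquely among the components of $U$. These are more
than $\ell_{j+1}\ge8L^{j+1}+10L^j$ apart, so the expectation factorises by
(T2). Summing \eqref{eq:map} over $U$ removes the constraint on $(X,\cY)$ and
gives \eqref{eq:alg}.
\end{proof}

Call the components of $X$ and the members of $\cY$ the \emph{pieces} of
$(X,\cY)$. Write
\[
 u=S_{j+1}\psi,\qquad v=\Gamma_{j+1}f_j .
\]
We have $\E^{f_j}_{j+1}[K(Y,\Psi)]=\Phi_Y(u+v)$, for real tilts and hence for
complex ones. So the terms of \eqref{eq:map} that consist of one small piece
add up to
\begin{equation}
 \cL K(U,\psi)=\sum_{Y\text{ small}:\ \overline Y=U}
 \big(\Phi_Y(u+v)-\Phi_Y(v)\big).
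\end{equation}

\subsection{Bound on the non-linear part and on large sets}

\begin{proposition}\label{prop:nonlin}
There are $A=A(L)$ and $\delta_L>0$ such that $\norm K_j\le\delta_L$ implies
$\norm{K_+-\cL K}_{j+1}\le2L^{-1}\norm K_j$.
\end{proposition}

\begin{proof}
Let $\delta=\norm K_j$, and let $U$ be connected with $n$ blocks. By
\eqref{eq:EK} and \eqref{eq:f}, each term of \eqref{eq:map} is at most
$G_{j+1}(U,\psi)$ times the product, over its pieces $Y$, of
\[
 \nu(Y)=e^{CL^2}\delta A\,(C/A)^{|Y|_j}.
\]

A single large piece $Y$ has $n\le|Y|_j/2$, and it contains one of the $L^2$
$j$-blocks in any given block of $U$. By Lemma~\ref{lem:geom},
\[
 A^{n-1}\sum_{Y\text{ large}:\ \overline Y=U}\nu(Y)
 \le e^{CL^2}\delta L^2\sum_{m>16}(64\,CA^{-1/2})^m\le\delta/L,
\]
if $A$ is large enough. We fix such an $A$.

For a term with pieces $Y_1,\dots,Y_m$ we have
$n\le\sum_i|\overline{Y_i}|_{j+1}$. Each piece is of one of two kinds.
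Therefore $(eA)^n$ times the total weight of the terms with $m\ge2$ is at most
\[
 \sum_{m\ge2}\frac1{m!}\Big(2\sum_{Y\subset U\text{ connected}}
 \nu(Y)(eA)^{|\overline Y|_{j+1}}\Big)^m
 \le\sum_{m\ge2}\frac{(C_L\delta n)^m}{m!}\le(C_L\delta)^2e^n .
\]
The first inequality uses Lemma~\ref{lem:geom} again, and the second needs
$C_L\delta\le1$. These terms thus contribute at most $(C_L\delta)^2$ to the
norm, which is at most $\delta/L$ for small $\delta$.
\end{proof}

\subsection{Contraction of the linear part}

Fix a connected $U$ and let $\varrho=\norm{\nabla\psi}_{U^+}$. Since
$\nabla u=S_{j+1}\nabla\psi$, Cauchy--Schwarz and \eqref{eq:S} give
\begin{equation}\label{eq:u}
 |\nabla u|\le CL^{-j-1}\varrho,\qquad|\nabla^2u|\le CL^{-2j-2}\varrho
\end{equation}
within distance $L^{j+1}/2$ of $U$. This region contains $Q_Y$ for every small
$Y\subset U$, so $|u|_Y\le C\varrho/L$. For large $L$, factors of the form
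$(1+\varrho)^3e^{C\varrho^2/L^2}$ are bounded by $CG_{j+1}(U,\psi)$. We also
use that there are at most $CL^2$ small $Y$ with $\overline Y=U$, and that each
satisfies
\begin{equation}\label{eq:A}
 A^{|U|_{j+1}-1}\norm{K(Y)}\le A^{|Y|_j-1}\norm{K(Y)}\le\norm K_j .
\end{equation}

\begin{lemma}\label{lem:one}
If $Y$ is small and $\overline Y=U$, then
\[
 |\Phi_Y(u+v)-\Phi_Y(v)|\le CL^{-1}\norm{K(Y)}\,G_{j+1}(U,\psi).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:f}, $|v|_Y\le C$ and $\norm v_\infty\le CL^2$. Since $u$ is real
and $\omega$ is small in terms of $L$, \eqref{eq:charged} lets us replace
$\Phi_Y$ by $\hat\Phi_Y$. Then apply \eqref{eq:neutral} with $n=1$ on the
segment from $v$ to $u+v$.
\end{proof}

This will suffice near the observable. In the bulk we have to identify the
marginal term, and for the rest of this section we work on $\Z^2$. For
$p\in\R^2$ let $l_p(x)=p\cdot x$ and $q_Y(p)=D^2\hat\Phi_Y(0)[l_p,l_p]$. With
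$b_0$ the $j$-block at the origin, define the linear functional
\begin{equation}
 \ks_j(K)=\ell_j^{-2}\sum_{Y\supset b_0,\ Y\text{ small}}|Y|_j^{-1}\,q_Y(e_1).
\end{equation}
Let $x_b$ be the centre of a block $b$. Let $P_j$ be the $j$-activity that
vanishes on connected polymers other than single blocks $B$, with
\[
 P_0(B,\psi)=\frac14\sum_{x\in B}\sum_{x'\sim x}(\psi_x-\psi_{x'})^2,\qquad
 P_{j+1}(B,\psi)=\frac{\ell_j^2}2\sum_{j\text{-blocks }b\subset B}
 |\nabla S_{j+1}\psi(x_b)|^2 .
\]
Then
\begin{equation}\label{eq:P}
 |\ks_j(K)|\le C\norm K_j,\qquad\norm{P_j}_j\le C,\qquad\ks_j(P_j)=1 .
\end{equation}
The two bounds follow from \eqref{eq:neutral} and \eqref{eq:u}. For the
identity, Gaussian integration adds only a constant to a quadratic form, and
$S_j$ fixes linear functions. So for $K=P_j$ we have
$\hat\Phi_B(l_p)=\frac12\ell_j^2|p|^2+\text{const}$.

Call $K$ \emph{symmetric} if it is real, even in $\psi$, and covariant under
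translations by $\ell_j\Z^2$ and under the rotation by $\pi/2$. When $f=0$, the
map \eqref{eq:map} preserves this property.

\begin{lemma}\label{lem:bulk}
If $f=0$ and $K$ is symmetric, then
$\norm{\cL K-\ks_j(K)P_{j+1}}_{j+1}\le CL^{-1}\norm K_j$.
\end{lemma}

\begin{proof}
A quadratic form on $\R^2$ that is invariant under the rotation by $\pi/2$ is a
multiple of $|p|^2$. Since $\hat\Phi_Y$ ignores constants, symmetry gives
\begin{equation}\label{eq:iso}
 \sum_{Y\supset b,\ Y\text{ small}}|Y|_j^{-1}q_Y(p)=\ks_j(K)\,\ell_j^2|p|^2
 \qquad\text{for every $j$-block }b .
\end{equation}

Let $Y$ be small with $\overline Y=U$, let $b\subset Y$ be a block, and put
$p_b=\nabla u(x_b)$. By \eqref{eq:u}, $|l_{p_b}|_Y\le C\varrho/L$ and
$|u-l_{p_b}|_Y\le C\varrho/L^2$. The function $\hat\Phi_Y$ is even, so
$D\hat\Phi_Y(0)=0$. Use \eqref{eq:charged} with $\omega\le L^{-3}$, and then
Taylor's formula with \eqref{eq:neutral}. This gives
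\begin{align*}
 \big|\Phi_Y(u)-\Phi_Y(0)-\tfrac12q_Y(p_b)\big|
 &\le CL^{-3}\norm{K(Y)}\,G_{j+1}(U,\psi),\\
 |q_Y(p_b)|&\le CL^{-2}\norm{K(Y)}\,G_{j+1}(U,\psi).
\end{align*}
The second bound holds for every block $b\subset U$ and every small
$Y\supset b$.

Average the first bound over $b\subset Y$ and sum over $Y$. By \eqref{eq:A},
$\cL K(U,\psi)$ equals
\begin{equation}\label{eq:pairs}
 \frac12\sum_{(b,Y):\ b\subset Y,\ \overline Y=U}|Y|_j^{-1}q_Y(p_b),
\end{equation}
up to an error of norm at most $CL^{-1}\norm K_j$.

If $U$ is not a single block, every $Y$ in this sum crosses the boundary of a
$(j+1)$-block. There are at most $CL$ such pairs, so \eqref{eq:pairs} also has
norm at most $CL^{-1}\norm K_j$. If $U$ is a block $B$, add the at most $CL$
pairs with $b\subset B\cap Y$ and $Y\not\subset B$, at the same cost. By
\eqref{eq:iso}, the completed sum is $\ks_j(K)P_{j+1}(B,\psi)$.
\end{proof}

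\section{Renormalisation group computation of the two-point energy}
\label{sec:flow}

\subsection{Initial condition}

Let $|t|\le2\epsilon$. With $w_x$ as in \eqref{eq:w}, define
\[
 K_0^f(X,\varphi)=\E^{}_{\Gamma_0-1/8}\prod_{0\text{-blocks }B\subset X}
 \Big(\prod_{x\in B}w_x-1\Big).
\]
This factorises over components because $\xi$ has range $1$. On a torus,
$Z_0^f=\sum_XK_0^f(X)$. On $\Z^2$, the activity $K_0^0$ is symmetric.

The argument of $\Theta$ in \eqref{eq:w} has imaginary part at most $R$ in
absolute value. For large $\beta$, the series for $\Theta$ gives
$|\Theta-1|\le e^{-\beta/17}$ there. Hence
\[
 \Big|\prod_{x\in B}w_x-1-tP_0(B,\varphi)\Big|
 \le C(e^{-\beta/17}+t^2)\,e^{P_0(B,\varphi)/4}.
\]
In particular, each factor in $K_0^f$ is at most $C\epsilon\,e^{P_0(B)/4}$.
Moreover $\prod_{B\subset X}e^{P_0(B)/4}\le G_0(X)$. So, as $\beta\to\infty$,
\begin{equation}\label{eq:init}
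 \norm{K_0^f-tP_0}_0\le C(e^{-\beta/17}+A\epsilon^2)=o(\epsilon).
\end{equation}

Define $K_{j+1}^f=(K_j^f)_+$, and write $c^f_{j,Y}$ for the constants extracted
in this step. Induction on \eqref{eq:map}, using (T1) and
$8L^{j+1}+10L^j\le\ell_{j+1}$, gives two locality properties.
\begin{itemize}
\item[(L1)] $K_j^f(X)$ depends on $f$ only within distance $\ell_j$ of $X$, and
$c^f_{j,Y}$ only within distance $\ell_{j+1}$ of $Y$.
\item[(L2)] For polymers in a square of half the side of $\Lambda_N$, the
quantities $K_j^f(X)$, $j\le N$, and $c^f_{j,Y}$, $j<N$, are the same as on
$\Z^2$ after lifting. This includes all small polymers.
\end{itemize}

\subsection{Choice of counterterm}

Write $K_j^{\mathrm b}$ for the bulk flow, that is, $K_j^0$ on $\Z^2$.

\begin{proposition}\label{prop:tune}
There is $t\in[-2\epsilon,2\epsilon]$ such that
$\norm{K_j^{\mathrm b}}_j\le C\epsilon_j$ for all $j\ge0$.
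\end{proposition}

\begin{proof}
Let $s_j(t)=\ks_j(K_j^{\mathrm b})$, which is real. By
Proposition~\ref{prop:nonlin}, Lemma~\ref{lem:bulk} and \eqref{eq:P}, there is
$C_0\ge1$, independent of $L$, such that $\norm{P_0}_0\le C_0$ and
\begin{equation}\label{eq:flow}
 \norm{K^{\mathrm b}_{j+1}}_{j+1}\le C_0|s_j|+\frac{C_0}L\norm{K_j^{\mathrm b}}_j,
 \qquad|s_{j+1}-s_j|\le\frac{C_0}L\norm{K_j^{\mathrm b}}_j,
\end{equation}
whenever $\norm{K_j^{\mathrm b}}_j\le\delta_L$. Take $L\ge8C_0^2$, and $\beta$
so large that $4C_0\epsilon\le\delta_L$.

On any interval where the norms up to scale $j$ are bounded, $s_j$ is
continuous in $t$. Indeed, $K_j^{\mathrm b}(X,\psi)$ is continuous in $t$ for
each $\psi$, by induction and dominated convergence. Then $q_Y$ is continuous
by \eqref{eq:CM} and Cauchy's formula.

We construct nested compact intervals $I_j\subset[-2\epsilon,2\epsilon]$ with
\[
 s_j(I_j)=[-\epsilon_j,\epsilon_j],\qquad
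 \norm{K_j^{\mathrm b}}_j\le4C_0\epsilon_j\ \text{ on }I_j .
\]
If a continuous function on a compact interval takes a value $\ge a>0$ and a
value $\le-a$, then it maps some compact subinterval onto $[-a,a]$. By
\eqref{eq:init}, $s_0=t+o(\epsilon)$ and
$\norm{K_0^{\mathrm b}}_0\le3C_0\epsilon$, so $I_0$ exists. On $I_j$,
\eqref{eq:flow} gives
\[
 \norm{K^{\mathrm b}_{j+1}}_{j+1}\le2C_0\epsilon_j=4C_0\epsilon_{j+1},\qquad
 |s_{j+1}-s_j|\le\epsilon_j/2 .
\]
Thus $s_{j+1}$ takes a value $\ge\epsilon_{j+1}$ and a value
$\le-\epsilon_{j+1}$ on $I_j$, and $I_{j+1}$ exists. Take any
$t\in\bigcap_jI_j$.
\end{proof}

We keep this value of $t$ from now on.

\subsection{Stability under the observable}

\begin{proposition}\label{prop:stable}
For $f\in\cF_R$ we have $\norm{K_j^f}_j\le C_L\epsilon_j$, on $\Z^2$ for all $j$
and on $\Lambda_N$ for $j\le N$.
\end{proposition}

\begin{proof}
At most $C$ small $j$-polymers lie within distance $\ell_j$ of $\supp f$. On
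all the others $K_j^f=K_j^{\mathrm b}$, by (L1) and (L2), and at most $CL^2$ of
these have a given closure. So Lemma~\ref{lem:one}, \eqref{eq:A} and
Propositions~\ref{prop:nonlin} and~\ref{prop:tune} give
\[
 \norm{K_{j+1}^f}_{j+1}\le\frac CL\norm{K_j^f}_j+CL\norm{K_j^{\mathrm b}}_j
 \le\frac14\norm{K_j^f}_j+C_1L\epsilon_j,
\]
as long as $\norm{K_j^f}_j\le\delta_L$. Enlarge $C_1$ so that
$\norm{K_0^f}_0\le4C_1L\epsilon$, which is possible by \eqref{eq:init}. Take
$\beta$ so large that $4C_1L\epsilon\le\delta_L$. Then
$\norm{K_j^f}_j\le4C_1L\epsilon_j$ follows by induction.
\end{proof}

\subsection{Computation of the free energy}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By \eqref{eq:EK}, \eqref{eq:f} and Proposition~\ref{prop:stable},
$|c^f_{j,Y}|\le C_L\epsilon_j<\frac12$. By induction, $K_j^f(X,\psi)$ and
$c^f_{j,Y}$ are analytic in $f$, since they are built from locally uniformly
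dominated integrals of analytic functions. On $\Z^2$ define
\[
 \kg_j(f)=\sum_{Y\text{ small}}
 \big(\log(1-c^0_{j,Y})-\log(1-c^f_{j,Y})\big).
\]
By (L1), only the at most $CL^2$ polymers within distance $\ell_{j+1}$ of
$\supp f$ contribute. This proves (i). A small polymer has diameter at most
$\ell_{j+1}$, so it cannot be within $\ell_{j+1}$ of two sets that are more
than $3\ell_{j+1}$ apart. This proves (ii).

On $\Lambda_N$ let $Z_j^f=\sum_XK_j^f(X)$. For $j<N$, \eqref{eq:split} and
\eqref{eq:alg} give
\[
 \bE^{f_j}\big[Z_j^f(S_j\varphi)\big]
 =\prod_{Y\text{ small}}(1-c^f_{j,Y})^{-1}\;
 \bE^{f_{j+1}}\big[Z_{j+1}^f(S_{j+1}\varphi)\big].
\]
Iterate this in the numerator and the denominator of \eqref{eq:FN}. The factors
far from $\supp f$ cancel by (L1), and the others are those of $\Z^2$ by (L2).
Hence
\[
 F_N(f)=\exp\Big(\sum_{j<N}\kg_j(f)\Big)\,
 \frac{\bE^{f_N}[Z_N^f(S_N\varphi)]}{\bE[Z_N^0(S_N\varphi)]}.
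\]

The torus has only $L^2$ blocks at scale $N$, so
$|Z_N^f(\psi)-1|\le C_L\epsilon_Ne^{\frac18\norm{\nabla\psi}^2}$. Since
$\kC\le C\ell_{N+1}^2$, \eqref{eq:f} gives $(\bar f_N,\kC f_N)\le CL^2$. By
\eqref{eq:S},
\[
 \bE\,e^{\frac14\norm{\nabla S_N\varphi}^2}
 =\prod_{k\ne0}\big(1-\tfrac12S_N(k)^2\big)^{-1/2}
 \le e^{\frac12\tr S_N^2}\le e^{CL^2}.
\]
By \eqref{eq:CS}, both expectations in the last ratio are therefore within
$C_L\epsilon_N$ of $1$. This proves (iii).
\end{proof}

\end{document}
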